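\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_\nu}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Sharp integrability conditions for the well-posedness\\
of a nonlocal Cahn--Hilliard type system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional nonlocal variant, due to Colli, Gilardi and Sprekels, of Podio-Guidugli's model of phase segregation. We prove global existence, uniqueness and continuous dependence when the initial chemical potential lies in $L^{3/2}$ and the nonlocal term is controlled in $L^{5/2}$. The coupling function need not be concave, no spatial derivatives of the data or of the nonlocal term are required, and hysteresis operators are allowed. Both exponents are invariant under scaling, and two examples of nonuniqueness show that neither can be lowered. For data of finite energy, existence holds under a single Lipschitz condition on the nonlocal operator.
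\end{abstract}

\section{Introduction}

The model of phase segregation proposed by Podio-Guidugli \cite{Podio} has two unknowns, an order parameter $\rho$ and a chemical potential $\mu\ge0$. Its viscous version was analyzed in \cite{CGPS}. Colli, Gilardi and Sprekels \cite{CGS} substituted a long-range interaction for the interfacial energy and obtained the system
\begin{align}
&\bigl(1+2g(\rho)\bigr)\dt\mu+\mu\,g'(\rho)\,\dt\rho-\Delta\mu=0,\label{I1}\\
&\dt\rho+F'(\rho)+B[\rho]=\mu\,g'(\rho)\label{I2}
\end{align}
in $Q:=\Omega\times(0,T)$, where $\Omega\subset\R^3$ is a bounded, connected and smooth open set. One prescribes $\dn\mu=0$ on the boundary, as well as initial values $\mu_0$ and $\rho_0$. The function $g$ is nonnegative, the operator $B$ is nonlocal, and $F$ is a double-well potential. The standard choices are
\[
\tfrac14(r^2-1)^2,\qquad (1+r)\ln(1+r)+(1-r)\ln(1-r)-c_0r^2,\qquad I_{[-1,1]}(r)-c_0r^2,
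\]
called the regular, logarithmic and double-obstacle potentials. In each case $F'=\beta+\pi$, with a maximal monotone graph $\beta$ and a Lipschitz function $\pi$.

Existence is proved in \cite[Thm.~2.1]{CGS} for concave $g$ and for $\mu_0,\rho_0\in H^1(\Omega)$ with $\rho_0|\beta^\circ(\rho_0)|^{7/3}\in L^1(\Omega)$, where $\beta^\circ$ is the minimal section of $\beta$. The operator $B$ has to be causal, Lipschitz continuous in $L^2$, of linear growth in $L^{10/3}$ and $L^6$, and subject to a bound involving $\nabla B[\rho]$. The authors point out that these conditions exclude hysteresis operators. For uniqueness, \cite[Thm.~2.2]{CGS} also requires $\mu_0\in L^\infty(\Omega)$ and $\rho_0(\beta^\circ(\rho_0))^5\in L^1(\Omega)$. The later papers \cite{CGSc1,CGSc2} on optimal control keep the concavity of $g$ and assume more on $\mu_0$ and $B$. The case $B=0$ is treated in \cite{CGKS1,CGKS2,CGSreg}, where uniqueness is obtained for concave $g$ and $\mu_0\in H^1(\Omega)\cap L^\infty(\Omega)$.

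Scaling indicates how far these assumptions might be relaxed. If $F'$ is neglected, the system is invariant under
\[
(\mu,\rho,B[\rho])(x,t)\longmapsto(\lambda^2\mu,\rho,\lambda^2B[\rho])(\lambda x,\lambda^2t).
\]
This transformation preserves the $L^{3/2}$ norm of $\mu_0$ and the space-time $L^{5/2}$ norms of $\mu$ and $B[\rho]$. We prove that the problem is globally well posed at exactly these exponents, and that uniqueness fails if either of them is lowered. Neither the concavity of $g$ nor any gradient condition is needed, and hysteresis is admitted. In particular, the solution of \cite[Thm.~2.1]{CGS} is always unique.

Several of our tools come from earlier work. We split the system as in \cite{CGS}, and we use the pointwise estimate \eqref{hilpert} for the differential inclusion from \cite{CGKS1,CGKS2}. A duality argument for \eqref{I1} with bounded coefficients appears in \cite{CGSreg}. Lemma~\ref{pointwise} combines an integration in time with the elliptic maximum principle, a familiar device for reaction-diffusion systems \cite{Pierre}. Finally, $L^{3/2}$ is also the critical space for the quadratic heat equation \cite{Weissler,BC,HW}, and our time weights follow that theory. The main difficulty here is that the coefficient of $\dt\mu$ depends on the solution and is only measurable in space, while differences of its time derivative are controlled only in $L^1$ in time.

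Section~2 contains the precise statements. Section~3 deals with existence for data of finite energy, Section~4 with well-posedness in the critical spaces, and Section~5 with the counterexamples.

We close the introduction with some notation and inequalities. We put $Q_t:=\Omega\times(0,t)$, write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and set
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\dn v=0\}.
\]
For an interval $I\subset(0,T)$, let $\cW(I):=H^1(I;H)\cap L^2(I;W)$ and
\[
\|v\|_{\cW(I)}:=\|\dt v\|_{L^2(I;H)}+\|v\|_{L^2(I;W)}+\|v\|_{C^0(\overline I;V)},
\qquad v^I(x):=\max_{t\in\overline I}|v(x,t)|.
\]
With constants independent of $I$, we have
\begin{align}
&\|v\|_{L^{10/3}(\Omega\times I)}\le c\,\|v\|_{L^\infty(I;H)\cap L^2(I;V)},\label{emb1}\\
&\|v\|_{L^{10}(\Omega\times I)}+\|v\|_{L^4(I;L^\infty(\Omega))}+\|v^I\|_6\le c\,\|v\|_{\cW(I)}.\label{emb2}
\end{align}
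The first inequality is standard. The second follows from $\|v\|_{10}\le c\|v\|_W^{1/5}\|v\|_V^{4/5}$, from $\|v\|_\infty^2\le c\|v\|_W\|v\|_V$, and from $(v^I)^6\le|v(\inf I)|^6+6\int_I|v|^5|\dt v|$. Moreover, $\cW(I)$ is compactly embedded in $C^0(\overline I;L^p(\Omega))$ for $p<6$ (see \cite[Cor.~4]{Simon}).

The letter $c$ denotes varying positive constants, which may depend on $\Omega$, $T$, the structure of the system and the assumed bounds on the data. A subscript signals a further dependence.

\section{Statement of the problem and results}

Our assumptions on the local nonlinearities are:
\begin{align}
&\beta:\R\to2^\R\text{ is maximal monotone},\quad 0\in\beta(0),\quad J:=\overline{D(\beta)}\ne\{0\};\label{hbeta}\\
&\pi:\R\to\R\text{ is Lipschitz continuous};\\
&g:J\to[0,+\infty)\text{ is $C^1$ and bounded, and $g'$ is bounded and Lipschitz}.\label{hg}
\end{align}
Let $\cX:=L^2(\Omega;C^0([0,T]))$, a space that contains $H^1(0,T;H)$. For $v\in\cX$, put $|v|_{p,t}:=\|v^{(0,t)}\|_p\in[0,+\infty]$. We always assume that $B:\cX\to L^2(Q)$ satisfies
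\begin{equation}\label{B1}
\|B[u]-B[v]\|_{L^2(Q_t)}\le C_B\,|u-v|_{2,t}\quad\text{for all $u,v\in\cX$ and $t\in(0,T]$},
\end{equation}
which implies causality. For well-posedness we also require that
\begin{equation}\label{B2}
\|B[v]\|_{L^{5/2}(Q_t)}\le C_B'\bigl(1+|v|_{5/2,t}\bigr)\quad\text{for all $v\in\cX$ and $t\in(0,T]$}.
\end{equation}

\step{Examples}
Both conditions hold for convolutions in space or time with arbitrary integrable kernels, and for Calder\'on--Zygmund operators in space. They also hold if $B[v](x,\cdot)=\mathcal H[v(x,\cdot)]$, where $\mathcal H$ is an operator on $C^0([0,T])$ with
\[
|\mathcal H[u](t)-\mathcal H[v](t)|\le c\max_{[0,t]}|u-v|.
\]
This covers the stop and the play, and the Prandtl--Ishlinskii and Preisach operators under the usual integrability conditions on their densities (see \cite{BS}).

Every operator admitted in \cite{CGS} is covered as well. Condition \eqref{B1} is clear. If $v=v_0+v_1$, the assumptions of \cite{CGS} give
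\[
\|B[v]-B[v_1]\|_{L^2(Q_t)}\le c\|v_0\|_{L^2(Q_t)},\qquad
\|B[v_1]\|_{L^{10/3}(Q_t)}\le c\bigl(1+\|v_1\|_{L^{10/3}(Q_t)}\bigr).
\]
Hence the $K$-functional of the couple $(L^2,L^{10/3})$ obeys $K(s,B[v])\le c(K(s,v)+s)$ for $0<s\le1$. Real interpolation, as in \cite{Tartar}, then yields \eqref{B2}.

\medskip
To describe the initial data, we set
\[
\Psi_p(r):=\Bigl|\int_0^r|\beta^\circ(s)|^{p-1}ds\Bigr|,\qquad
\cD_p:=\{\rho_0\in L^p(\Omega):\ \rho_0\in J\text{ a.e.},\ \Psi_p(\rho_0)\in L^1(\Omega)\}.
\]
A subset of $\cD_p$ is called bounded if $\|\rho_0\|_p+\|\Psi_p(\rho_0)\|_1$ is bounded on it. The set $\cD_2$ consists of the data of finite energy and contains $\cD_{5/2}$. For the logarithmic and double-obstacle potentials, $\cD_p$ consists of \emph{all} measurable functions with values in $[-1,1]$.

For a coefficient $m$, we introduce the formally adjoint operators
\[
L_mv:=m\,\dt v+\tfrac12(\dt m)v-\Delta v,\qquad
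L_m^*\phi:=-m\,\dt\phi-\tfrac12(\dt m)\phi-\Delta\phi.
\]
Equation \eqref{I1} reads $L_m\mu=0$ with $m=1+2g(\rho)$. By a \emph{solution} we mean a triplet
\[
(\mu,\rho,\xi)\in L^2(Q)\times H^1(0,T;H)\times L^2(Q),\qquad\mu\ge0,
\]
such that
\begin{align}
&\int_Q\mu\,L_m^*\phi=\int_\Omega m(0)\mu_0\,\phi(0),\qquad m:=1+2g(\rho),\label{P1}\\
&\dt\rho+\xi+\pi(\rho)+B[\rho]=\mu\,g'(\rho),\quad\xi\in\beta(\rho)\quad\text{a.e. in $Q$},\qquad\rho(0)=\rho_0.\label{P2}
\end{align}
In \eqref{P1}, $\phi\in C^\infty(\overline Q)$ is any function with $\dn\phi=0$ and $\phi(T)=0$.

\begin{theorem}\label{ThE}
Assume \eqref{hbeta}--\eqref{B1}, and let $0\le\mu_0\in H$ and $\rho_0\in\cD_2$. Then there is a solution with
\[
\mu\in L^\infty(0,T;H)\cap L^2(0,T;V)\quad\text{and}\quad\int_0^T\mu\,dt\in L^\infty(\Omega).
\]
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{ThU}
Assume \eqref{hbeta}--\eqref{B2}, and let $0\le\mu_0\in L^{3/2}(\Omega)$ and $\rho_0\in\cD_{5/2}$. Then there is exactly one solution with $\mu\in L^{5/2}(Q)$. It satisfies \eqref{I1} a.e. in $Q$, and
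\begin{equation}\label{reg}
\mu\in C^0([0,T];L^{3/2}(\Omega))\cap\cW(\tau,T)\ \text{ for all $\tau\in(0,T)$},\qquad \dt\rho,\ \xi\in L^{5/2}(Q).
\end{equation}
If $\mu_0\in H$, then $\mu\in L^\infty(0,T;H)\cap L^2(0,T;V)$. If $\mu_0\in V$, then $\mu\in\cW(0,T)$.

Moreover, let $0\le\mu_{0,n}\to\mu_0$ in $L^{3/2}(\Omega)$ and $\rho_{0,n}\to\rho_0$ in $H$, with $\{\rho_{0,n}\}$ bounded in $\cD_{5/2}$. Then the corresponding solutions satisfy
\[
\mu_n\to\mu\ \text{ in }C^0([0,T];L^{3/2}(\Omega))\cap L^{5/2}(Q),\qquad
\rho_n\to\rho\ \text{ in }L^2(\Omega;W^{1,1}(0,T)).
\]
\end{theorem}

The exponents $3/2$ for $\mu_0$ and $5/2$ for $B$ are optimal in every domain.

\begin{theorem}\label{ThS}
Let $0\in\Omega$, $\beta=\partial I_{[-1,1]}$ and $\pi(r)=-2c_0r$ with $c_0\ge0$.

{\rm(a)} Let $g(r)=r^2/8$ and $B[\rho](x,t)=-\int_\Omega\rho(y,t)\,dy$, so that \eqref{hbeta}--\eqref{B2} hold. Let $\rho_0=0$ and $\mu_0=A|x|^{-2}$, which lies in $L^q(\Omega)$ for every $q<3/2$. If $A$ is large enough, there are at least three solutions with
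\[
\mu(x,t)\le\frac{cA}{t+|x|^2}.
\]
In particular, they satisfy $\mu\in L^\infty(0,T;L^q(\Omega))\cap L^p(Q)$ for all $q<3/2$ and $p<5/2$.

{\rm(b)} For every $p\in[2,5/2)$ there are an affine function $g:[-1,1]\to[0,+\infty)$ and some $b\in L^p(Q)$ with the following property. For the constant operator $B[\rho]\equiv b$ and the data $\mu_0=0$, $\rho_0=-1$, there are at least two solutions with
\[
\mu\in C^0([0,T];L^{3/2}(\Omega))\cap L^{5/2}(Q).
\]
\end{theorem}

\begin{remark}
Since $\Psi_{5/2}(r)\le|r|\,|\beta^\circ(r)|^{3/2}$ on $D(\beta)$, Theorem~\ref{ThU} applies to all data of \cite[Thm.~2.1]{CGS}. Thus the solution constructed there is unique and has $\mu\in L^2(0,T;W)$, with no further hypothesis. The condition $\rho_0\in\cD_{5/2}$ is necessary for $\rho,\dt\rho,\xi\in L^{5/2}(Q)$, because
\[
\Psi_{5/2}(\rho_0)\le|\rho(t)|\,|\xi(t)|^{3/2}+\int_0^t|\xi|^{3/2}|\dt\rho|\quad\text{a.e. in $Q$}.
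\]
\end{remark}

\begin{remark}
Two questions are not settled here. The function $g$ in Theorem~\ref{ThS}(a) is convex, and we do not know whether $3/2$ can be lowered for concave $g$. The nontrivial solution in Theorem~\ref{ThS}(b) has unbounded energy, and we do not know whether the solution of Theorem~\ref{ThE} is unique under the assumptions of that theorem alone.
\end{remark}

\section{Existence}

We study the two equations separately and then couple them. The operator $v\mapsto B[v]+\pi(v)$ inherits \eqref{B1} and \eqref{B2} from $B$. Therefore we assume $\pi=0$ in Sections~3 and~4.

\step{The equation for the chemical potential}
Put $m^*:=1+2\sup g$. We call $m\in H^1(0,T;H)$ \emph{admissible} if $1\le m\le m^*$ and $\dt m\in L^{5/2}(Q)$.

\begin{lemma}\label{strong}
Let $m$ be admissible, $I=(a,b)\subset(0,T)$ and $\|\dt m\|_{L^{5/2}(\Omega\times I)}\le R$. For $f\in L^2(I;H)$ and $v_a\in V$, there is a unique $v\in\cW(I)$ with $L_mv=f$ and $v(a)=v_a$. It satisfies
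\[
\|v\|_{\cW(I)}\le c_R\bigl(\|v_a\|_V+\|f\|_{L^2(I;H)}\bigr).
\]
The same holds for $L_m^*$ with a datum at the time $b$.
\end{lemma}

\begin{proof}
Consider first the equation $m\dt v-\Delta v=f$. Testing by $\dt v$ and using elliptic regularity gives the estimate, with a constant depending only on $\Omega$, $T$ and $m^*$. Existence follows by the method of continuity along the segment joining $1$ to $m$. By \eqref{emb2},
\begin{equation}\label{pert}
\|v\,\dt m\|_{L^2(I;H)}\le c\,\|\dt m\|_{L^{5/2}(\Omega\times I)}\|v\|_{\cW(I)}.
\end{equation}
We can thus divide $I$ into at most $c_R$ intervals on each of which the remaining term is a small perturbation, and solve on them successively. Reversing time turns $L_m^*$ into an operator of the form $L_m$.
\end{proof}

Now let $m$ be admissible and $v_0\in L^{6/5}(\Omega)$. By Lemma~\ref{strong}, $L_m^*$ is an isomorphism from $\{\phi\in\cW(0,T):\phi(T)=0\}$ onto $L^2(Q)$. Since $V\subset L^6(\Omega)$, there is a unique function $v=:S_mv_0\in L^2(Q)$ such that
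\begin{equation}\label{transp}
\int_{Q_t}v\,L_m^*\phi=\int_\Omega m(0)v_0\,\phi(0)\quad\text{for all $\phi\in\cW(0,t)$ with $\phi(t)=0$}
\end{equation}
holds for $t=T$. Extending $\phi$ by zero, we obtain \eqref{transp} for every $t$. By \eqref{pert} and density, smooth test functions suffice to characterize $v$. If $v_0\in V$, then $S_mv_0$ is the solution given by Lemma~\ref{strong} with $f=0$.

\begin{lemma}\label{linear}
Let $m$ be admissible with $\|\dt m\|_{L^{5/2}(Q)}\le R$, let $v_0\in L^{3/2}(\Omega)$, and put $v:=S_mv_0$. Then $L_mv=0$ a.e., and $v\ge0$ if $v_0\ge0$. For $t\in(0,T)$ and $k\ge0$,
\begin{align}
&\|v\|_{\cW(t,T)}\le c_R\,t^{-1}\|v\|_{L^2(Q_t)},\label{smooth}\\
&\|v\|_{L^\infty(t,T;H)\cap L^2(t,T;V)}\le c\,\|v(t)\|_2,\label{energy}\\
&\|v\|_{L^{5/2}(Q)}+\|v\|_{C^0([0,T];L^{3/2}(\Omega))}\le c_R\|v_0\|_{3/2},\label{crit}\\
&\|v\|_{L^{5/2}(Q_t)}+t^{-1/4}\|v\|_{L^2(Q_t)}\le c_R\bigl(\|(|v_0|-k)^+\|_{3/2}+k\,t^{1/10}\bigr).\label{small}
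\end{align}
The constant in \eqref{energy} is independent of $R$, and $t=0$ is allowed there if $v_0\in H$.

If $m_n$ are admissible with the same bound $R$, $m_n\to m$ in $L^2(Q)$, and $v_{0,n}\to v_0$ in $L^{3/2}(\Omega)$, then $S_{m_n}v_{0,n}\to v$ in the norms on the left of \eqref{crit}.
\end{lemma}

\begin{proof}
Take a smooth function $\zeta$ of time with $\zeta=0$ on $[0,t/2]$, $\zeta=1$ on $[t,T]$ and $|\zeta'|\le4/t$. Using $\zeta\phi$ as a test function, we find $\int_Q\zeta v\,L_m^*\phi=\int_Qm\zeta'v\phi$. The solution $z\in\cW(0,T)$ to $L_mz=m\zeta'v$, $z(0)=0$, satisfies the same identity. Hence $\zeta v=z$, which proves \eqref{smooth} and $L_mv=0$.

Estimate \eqref{energy} follows from the identity
\begin{equation}\label{square}
\dt(mv^2)=2v\Delta v=\Delta(v^2)-2|\nabla v|^2.
\end{equation}
For $v_0\in V$, the same computation with the negative part of $v$ proves the sign property. General data are reached by density.

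The operator $S_m$ is bounded from $L^{6/5}(\Omega)$ to $L^2(Q)$ by construction, and from $H$ to $L^{10/3}(Q)$ by \eqref{energy} and \eqref{emb1}. The Riesz--Thorin theorem gives the $L^{5/2}$ bound in \eqref{crit}. For $v_0\in V$, multiplying the equation by $|v|^{1/2}\operatorname{sign}v$ yields
\[
\int_\Omega m(t)|v(t)|^{3/2}\le m^*\|v_0\|_{3/2}^{3/2}+\frac14\int_Q|\dt m|\,|v|^{3/2}
\le m^*\|v_0\|_{3/2}^{3/2}+\frac R4\|v\|_{L^{5/2}(Q)}^{3/2}.
\]
By linearity and density, this completes the proof of \eqref{crit}.

Next, choose $\phi$ in \eqref{transp} with $L_m^*\phi=v$. Since $\phi(t)=0$,
\[
\|\phi(0)\|_3\le\|\phi(0)\|_2^{1/2}\|\phi(0)\|_6^{1/2}\le c\,t^{1/4}\|\phi\|_{\cW(0,t)},
\]
and so $\|v\|_{L^2(Q_t)}\le c_Rt^{1/4}\|v_0\|_{3/2}$. Now split $v_0$ into its truncation at the levels $\pm k$ and a remainder. We apply the last bound and \eqref{crit} to the remainder. To the truncation we apply \eqref{energy}, \eqref{emb1} and H\"older's inequality. This gives \eqref{small}.

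By \eqref{crit} and density, it suffices to prove the last assertion for $v_{0,n}=v_0\in V$. Then $\{S_{m_n}v_0\}$ is bounded in $\cW(0,T)$, hence relatively compact in $C^0([0,T];L^{5/2}(\Omega))$. Along a convergent subsequence, each product in the equation has one factor converging strongly and the other weakly in $L^2(Q)$. So every limit point equals $S_mv_0$.
\end{proof}

The following bound replaces the concavity of $g$ in the existence proof.

\begin{lemma}\label{pointwise}
There is a constant $C_0$, depending only on $\Omega$, $T$ and $m^*$, such that
\[
\int_0^T|S_mv_0|\,dt\le C_0\|v_0\|_2\quad\text{a.e. in $\Omega$}
\]
for every admissible $m$ and every $v_0\in V$.
\end{lemma}

\begin{proof}
Let $\|v_0\|_2=1$, $v:=S_mv_0$ and $0<t\le T/2$. By \eqref{energy}, there is some $s\in(0,t)$ with $\|v(s)\|_V\le ct^{-1/2}$. Then
\[
\|v(s)^2\|_2\le\|v(s)\|_2^{1/2}\|v(s)\|_6^{3/2}\le c\,t^{-3/4}.
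\]
As $W$ is an algebra, $z:=\int_s^Tv^2$ belongs to $W$, and $\|z\|_2\le c$ by \eqref{energy}. Integrating \eqref{square} over $(s,T)$ gives $z-\Delta z\le m^*v(s)^2+z$. The operator $(1-\Delta)^{-1}:H\to W\subset L^\infty(\Omega)$ preserves order, so $z\le ct^{-3/4}$. Consequently,
\[
\int_t^{2t}|v|\le t^{1/2}z^{1/2}\le c\,t^{1/8}\quad\text{a.e. in $\Omega$}.
\]
We conclude by summing over $t=2^{-j}T$, $j\ge1$.
\end{proof}

\step{The equation for the order parameter}
For $\rho_0\in\cD_2$ and $h\in L^2(Q)$, the problem
\[
\dt\rho+\xi=h,\qquad\xi\in\beta(\rho),\qquad\rho(0)=\rho_0
\]
has a unique solution $\rho=:\cP(\rho_0,h)\in H^1(0,T;H)$; see \cite[Thm.~3.6]{Brezis}. For $p\ge2$,
\begin{equation}\label{xiLp}
\|\xi\|_{L^p(Q)}^p\le p\,\|\Psi_p(\rho_0)\|_1+\|h\|_{L^p(Q)}^p.
\end{equation}
To see this, argue as in \cite{CGS}: replace $\beta$ by its Yosida regularization $\beta_\eps$, multiply by $|\beta_\eps(\rho)|^{p-2}\beta_\eps(\rho)$ for fixed $x$, and use $|\beta_\eps|\le|\beta^\circ|$ and Young's inequality.

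Two solutions $\rho_i=\cP(\rho_{0,i},h_i)$ satisfy $\dt|\rho_1-\rho_2|+|\xi_1-\xi_2|\le|h_1-h_2|$ a.e. Where $\rho_1\ne\rho_2$, this follows from monotonicity. Elsewhere, $\dt\rho_1=\dt\rho_2$ a.e. Hence, as in \cite{CGKS1,CGKS2}, we have a.e. in $\Omega$
\begin{equation}\label{hilpert}
\begin{gathered}
\max_{[0,t]}|\rho_1-\rho_2|\le y(t),\qquad\int_0^t|\dt(\rho_1-\rho_2)|\le2y(t),\\
\text{where}\quad y(t):=|\rho_{0,1}-\rho_{0,2}|+\int_0^t|h_1-h_2|.
\end{gathered}
\end{equation}
Note also that $\cP(0,0)=0$.

\begin{lemma}\label{ode}
{\rm(i)} Let $p=2$, or let $p=5/2$ and assume \eqref{B2}. If $\rho_0\in\cD_p$ and $\mu\in L^p(Q)$, then every solution to \eqref{P2} satisfies
\[
\|\dt\rho\|_{L^p(Q_t)}+\|\xi\|_{L^p(Q_t)}\le c\bigl(1+\|\mu\|_{L^p(Q_t)}\bigr)\quad\text{for all $t\in(0,T]$}.
\]
For $p=2$, the constant depends on $B$ only through $C_B$ and a bound for $\|B[0]\|_{L^2(Q)}$.

{\rm(ii)} Let $\rho_0\in\cD_2$ and $\mu,\psi\in L^2(Q)$, with $\int_0^T|\mu|\,dt\le M$ a.e. Then the equation
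\[
\rho=\cP\bigl(\rho_0,\mu g'(\rho)-B[\rho]+\psi\bigr)
\]
has a unique solution. On such data, the map $(\rho_0,\mu,\psi)\mapsto\rho$ is Lipschitz continuous from $H\times L^2(Q)\times L^2(Q)$ to $\cX$, with a constant depending only on $M$, $T$, $g$ and $C_B$.
\end{lemma}

\begin{proof}
For $\lambda>0$, put $[v]_p:=\sup_te^{-\lambda t}|v|_{p,t}$. Suppose that $\|f\|_{L^p(Q_t)}\le Ae^{\lambda t}$ for all $t$. Splitting $(0,t)$ at $(t-\lambda^{-1/2})^+$, we get
\begin{equation}\label{volterra}
\int_0^t\|f(s)\|_p\,ds\le\eps_\lambda Ae^{\lambda t},\qquad
\eps_\lambda:=T^{1/p'}e^{-\sqrt\lambda}+\lambda^{-1/(2p')},
\end{equation}
where $p'$ is the conjugate exponent. Note that $\eps_\lambda\to0$ as $\lambda\to\infty$.

(i) Fix $t$ and put $h:=\mu g'(\rho)\mathbf 1_{Q_t}$ and $\mathcal Tv:=\cP(\rho_0,h-B[v])$. By \eqref{hilpert}, \eqref{volterra} and the assumptions on $B$, we have for large $\lambda$
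\[
[\mathcal Tu-\mathcal Tv]_2\le\tfrac12[u-v]_2,\qquad
[\mathcal Tv]_p\le c\bigl(1+\|h\|_{L^p(Q)}\bigr)+\tfrac12[v]_p.
\]
Iterating from $v=0$ and using Fatou's lemma, we see that the fixed point $\widetilde\rho$ of $\mathcal T$ obeys $|\widetilde\rho|_{p,T}\le c(1+\|h\|_{L^p(Q)})$. The same bound follows for $B[\widetilde\rho]$ in $L^p(Q)$. The contraction estimate on $[0,t]$ shows that $\widetilde\rho=\rho$ in $Q_t$, and \eqref{xiLp} gives the claim.

(ii) For $f\in L^2(Q)$, consider the map $v\mapsto\cP(\rho_0,\mu g'(v)+f)$ on the $J$-valued elements of $\cX$. Applying \eqref{hilpert} for fixed $x$, we see that its $n$th iterate has Lipschitz constant at most $(cM)^n/n!$. So the map has a unique fixed point. By Gronwall's lemma, the fixed points for two sets of data satisfy
\[
\max_{[0,t]}|\rho_1-\rho_2|\le e^{cM}\Bigl(|\rho_{0,1}-\rho_{0,2}|+\int_0^t\bigl(c|\mu_1-\mu_2|+|f_1-f_2|\bigr)\Bigr).
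\]
Now take $f=\psi-B[u]$. By \eqref{B1} and \eqref{volterra}, the resulting map $u\mapsto\rho$ is a contraction for $[\,\cdot\,]_2$ if $\lambda$ is large. Both assertions follow.
\end{proof}

\step{The fixed point argument}
Assume \eqref{B2}, $\rho_0\in\cD_{5/2}$ and $0\le\mu_0\in V$. By \eqref{energy}, \eqref{emb1} and Lemma~\ref{pointwise}, there is some $M$ such that the closed convex set
\[
\mathcal M:=\Bigl\{\mu\in L^2(Q):\ \mu\ge0,\ \ \|\mu\|_{L^{5/2}(Q)}\le M,\ \ \int_0^T\mu\,dt\le M\text{ a.e.}\Bigr\}
\]
contains $S_m\mu_0$ for every admissible $m$. Given $\mu\in\mathcal M$, let $\rho$ be the solution to \eqref{P2} provided by Lemma~\ref{ode}(ii). By Lemma~\ref{ode}(i), $m:=1+2g(\rho)$ is admissible with a bound $R$ independent of $\mu$.

The map $\mu\mapsto S_m\mu_0$ sends $\mathcal M$ into itself. It is continuous in $L^2(Q)$ by Lemmas~\ref{ode}(ii) and~\ref{linear}. Its range is bounded in $\cW(0,T)$ by Lemma~\ref{strong}, hence relatively compact in $L^2(Q)$. Schauder's theorem thus yields a solution with $\mu=S_m\mu_0\in\cW(0,T)$.

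\step{Proof of Theorem \ref{ThE}}
Let $T_n$ be the truncation at the levels $\pm n$. The operator $B_n:=T_n\circ B$ satisfies \eqref{B2}, and it satisfies \eqref{B1} with the same constant as $B$. The functions $\rho_{0,n}:=(1-1/n)T_n(\rho_0)$ take their values in compact subintervals of $D(\beta)$, so they lie in $\cD_{5/2}$. They are bounded in $\cD_2$ and converge to $\rho_0$ in $H$. Choose nonnegative $\mu_{0,n}\in V$ converging to $\mu_0$ in $H$, and let $(\mu_n,\rho_n,\xi_n)$ be the solutions just constructed. By \eqref{energy} and Lemmas~\ref{pointwise} and~\ref{ode}(i),
\[
\|\mu_n\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}+\Bigl\|\int_0^T\mu_n\,dt\Bigr\|_\infty+\|\dt m_n\|_{L^2(Q)}\le c.
\]
For $s\in(0,T)$, write $\delta v(t):=v(t+s)-v(t)$. The equation gives
\[
m_n(t)\,\delta\mu_n(t)=\int_t^{t+s}\bigl(\Delta\mu_n+\tfrac12\mu_n\dt m_n\bigr)-\mu_n(t+s)\,\delta m_n(t).
\]
We multiply by $T_1(\delta\mu_n)$ and integrate over $Q_{T-s}$ to obtain
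\[
\int_{Q_{T-s}}\min\{|\delta\mu_n|,|\delta\mu_n|^2\}
\le cs\bigl(\|\nabla\mu_n\|_{L^2(Q)}^2+\|\mu_n\|_{L^2(Q)}\|\dt m_n\|_{L^2(Q)}\bigr)\le cs.
\]
By the Kolmogorov--Riesz criterion, $\{\mu_n\}$ is relatively compact in $L^1(Q)$. In view of \eqref{emb1}, a subsequence converges in $L^2(Q)$ to some $\mu\ge0$, which inherits the above bounds.

Let $(\rho,\xi)$ solve \eqref{P2} with this $\mu$. Then $\rho$ also solves the equation of Lemma~\ref{ode}(ii) for the operator $B_n$ and the forcing $\psi_n:=B_n[\rho]-B[\rho]$, which tends to zero in $L^2(Q)$. Therefore $\rho_n\to\rho$ in $\cX$. It follows that $m_n\to m:=1+2g(\rho)$ strongly in $\cX$ and weakly in $H^1(0,T;H)$. We can now pass to the limit in \eqref{P1}.\qed

\section{Uniqueness and regularity}

This section contains the proof of Theorem~\ref{ThU}. We assume \eqref{B2}, and all solutions considered have $\mu\in L^{5/2}(Q)$ and data as in that theorem.

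\step{Regularity}
By Lemma~\ref{ode}(i), $\dt\rho$ and $\xi$ belong to $L^{5/2}(Q)$. Thus $m$ is admissible, and \eqref{P1} means that $\mu=S_m\mu_0$. All regularity assertions now follow from Lemmas~\ref{strong} and~\ref{linear}.

\step{A uniform bound}
We claim that
\begin{equation}\label{unif}
\|\mu\|_{L^{5/2}(Q)}+\|\dt\rho\|_{L^{5/2}(Q)}\le c,
\end{equation}
uniformly for $\mu_0$ in a compact subset of $L^{3/2}(\Omega)$ and $\rho_0$ in a bounded subset of $\cD_{5/2}$.

Let $t_*$ be the largest $t\le T$ with $\|\mu\|_{L^{5/2}(Q_t)}\le1$. By Lemma~\ref{ode}(i), the coefficient $\widetilde m(t):=m(\min\{t,t_*\})$ is admissible with a uniform bound $R$. By \eqref{transp}, $\mu=S_{\widetilde m}\mu_0$ in $Q_{t_*}$. In \eqref{small} we choose first $k$ large and then $t$ small. This yields a uniform $\tau_0\in(0,T)$ such that $\|\mu\|_{L^{5/2}(Q_t)}\le1/2$ for $t\le\min\{\tau_0,t_*\}$. Hence $t_*>\tau_0$, and $\|\mu(s)\|_2\le c$ for some $s\in(0,\tau_0)$. Now \eqref{energy} and \eqref{emb1} bound $\mu$ on $(s,T)$, and Lemma~\ref{ode}(i) gives \eqref{unif}.

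\step{The stability estimate}
The remaining assertions rest on the following result.

\begin{proposition}\label{cauchy}
Let $(\mu_n,\rho_n,\xi_n)$ be solutions whose data converge in $L^{3/2}(\Omega)\times H$, with $\{\rho_{0,n}\}$ bounded in $\cD_{5/2}$. Then $\{(\mu_n,\rho_n)\}$ is a Cauchy sequence in $L^2(Q)\times L^2(\Omega;W^{1,1}(0,T))$.
\end{proposition}

\begin{proof}
By \eqref{unif}, the constants $c_R$ of Section~3 are uniform in $n$. Thus \eqref{small} shows that
\[
\omega(t):=\sup_n\,\sup_{0<s\le t}s^{-1/4}\|\mu_n\|_{L^2(Q_s)}
\]
is bounded and tends to zero as $t\searrow0$. We pick two members of the sequence and label them $1$ and $2$. Put $\rho:=\rho_1-\rho_2$, $m:=m_1-m_2$ and $h_i:=\mu_ig'(\rho_i)-B[\rho_i]$. With $y$ as in \eqref{hilpert}, set
\begin{gather*}
d(t):=\|\mu_1-\mu_2\|_{L^2(Q_t)},\qquad Y(t):=\|y(t)\|_2,\\
\delta_0:=\|m_1(0)\mu_{0,1}-m_2(0)\mu_{0,2}\|_{6/5}+\|\rho_{0,1}-\rho_{0,2}\|_2.
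\end{gather*}
The number $\delta_0$ tends to zero as the two original indices tend to infinity.

For $I=(a,b)$ with $a>0$, define
\[
\Lambda(a,b):=\|\mu_2\|_{L^2(I;L^\infty(\Omega))}+\|\mu_2^I\|_3.
\]
By \eqref{smooth} and \eqref{emb2}, $\Lambda(a,b)\le c/a$. If $I=(t/2,t)$, then \eqref{smooth} gives the sharper bound $\|\mu_2\|_{\cW(I)}\le c\,\omega(t)t^{-3/4}$. Since $\mu_2^I\le\frac2t\int_I\mu_2+\int_I|\dt\mu_2|$, we also have $\|\mu_2^I\|_2\le c\,\omega(t)t^{-1/4}$. Using \eqref{emb2}, H\"older's inequality in time and $\|\cdot\|_3\le\|\cdot\|_2^{1/2}\|\cdot\|_6^{1/2}$, we conclude that
\begin{equation}\label{Lambda}
\Lambda(t/2,t)\le c\,\omega(t)\,t^{-1/2}.
\end{equation}

\emph{Estimate of $d$.} Let $\phi\in\cW(0,t)$ solve $L_{m_1}^*\phi=\mu_1-\mu_2$ with $\phi(t)=0$, so that $\|\phi\|_{\cW(0,t)}\le c\,d(t)$. Writing \eqref{transp} for both solutions, we get
\[
d(t)^2=\int_\Omega\bigl(m_1(0)\mu_{0,1}-m_2(0)\mu_{0,2}\bigr)\phi(0)
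+\int_{Q_t}\mu_2\bigl(m\,\dt\phi+\tfrac12\phi\,\dt m\bigr).
\]
The first integral is at most $c\,\delta_0d(t)$. For $\sigma\le t$, the part of the second integral over $Q_\sigma$ is at most $c\,\omega(\sigma)\sigma^{1/4}d(t)$, by \eqref{pert}. On $I=(a,b)\subset(\sigma,t)$ we use
\[
|m|\le c|\rho|,\qquad|\dt m|\le c\bigl(|\dt\rho|+|\rho|\,|\dt\rho_2|\bigr).
\]
By \eqref{hilpert}, $\|\mu_2\rho\|_{L^2(I;H)}\le\Lambda(a,b)Y(b)$. With \eqref{emb2} and \eqref{unif}, this gives
\[
\int_{\Omega\times I}\mu_2|\rho|\bigl(|\dt\phi|+|\dt\rho_2|\,|\phi|\bigr)\le c\,\Lambda(a,b)Y(b)\,d(t).
\]
In the remaining term we integrate first in time. By \eqref{hilpert} and \eqref{emb2},
\[
\int_{\Omega\times I}\mu_2|\dt\rho|\,|\phi|\le2\|\mu_2^I\|_3\,Y(b)\,\|\phi^I\|_6\le c\,\Lambda(a,b)Y(b)\,d(t).
\]
Hence, whenever $0<\sigma=t_0<\dots<t_j\le T$,
\begin{equation}\label{estd}
d(t_j)\le c\Bigl(\delta_0+\omega(\sigma)\sigma^{1/4}+\sum_{i=1}^j\Lambda(t_{i-1},t_i)\,Y(t_i)\Bigr).
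\end{equation}

\emph{Estimate of $Y$.} The difference $|\mu_1g'(\rho_1)-\mu_2g'(\rho_2)|$ is bounded both by $c(\mu_1+\mu_2)$ and by $c(|\mu_1-\mu_2|+\mu_2|\rho|)$. Moreover, $\|B[\rho_1]-B[\rho_2]\|_{L^2(Q_t)}\le C_BY(t)$. Therefore
\begin{align}
Y(\sigma)&\le\delta_0+c\,\sigma^{1/2}\bigl(\omega(\sigma)\sigma^{1/4}+Y(\sigma)\bigr),\label{estY0}\\
Y(b)&\le Y(a)+c\,(b-a)^{1/2}\bigl(d(b)+(1+\Lambda(a,b))Y(b)\bigr)\quad\text{for $0<a<b\le T$}.\label{estY}
\end{align}

\emph{Conclusion.} Let $0<\tau<\min\{1,T\}$, $l\in\mathbb N$, $\sigma:=2^{-l}\tau$ and $t_j:=2^j\sigma$ for $0\le j\le l$. Set
\[
\widehat d:=\max_jt_j^{-1/4}d(t_j),\qquad\widehat Y:=\max_jt_j^{-3/4}Y(t_j),\qquad
\eta:=\sigma^{-3/4}\delta_0+\omega(\sigma).
\]
We insert \eqref{Lambda} in \eqref{estd} and \eqref{estY}, use \eqref{estY0}, and sum the resulting geometric series. With constants independent of $\tau$ and $l$, we find
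\[
\widehat d\le c\,\eta+c\,\omega(\tau)\widehat Y,\qquad
\widehat Y\le c\,\eta+c\,\widehat d+c\bigl(\tau^{1/2}+\omega(\tau)\bigr)\widehat Y.
\]
We can thus fix $\tau$, independently of $l$ and of the two solutions, so that $\widehat Y\le c\,\eta$.

For $t>\tau$, we add the point $t$ to the partition in \eqref{estd} and obtain $d(t)\le c_\tau(\eta+Y(t))$. Then \eqref{estY} becomes
\[
Y(b)\le Y(a)+c_\tau(b-a)^{1/2}\bigl(\eta+Y(b)\bigr)\quad\text{for $\tau\le a<b\le T$}.
\]
After finitely many steps of a fixed small length, we arrive at
\[
d(T)+Y(T)\le c_\tau\bigl(\sigma^{-3/4}\delta_0+\omega(\sigma)\bigr).
\]
We let first the two indices and then $l$ tend to infinity. In view of \eqref{hilpert}, this proves the proposition.
\end{proof}

\step{Uniqueness}
Given two solutions with the same data, apply Proposition~\ref{cauchy} to the sequence that alternates between them. Their components $\mu$ and $\rho$ coincide, and then so do their components $\xi$, by \eqref{P2}.

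\step{Existence and continuous dependence}
Consider any sequence as in Proposition~\ref{cauchy}. Let $(\mu,\rho)$ be its limit and $(\mu_0,\rho_0)$ the limit of its data. By Fatou's lemma, $\rho_0\in\cD_{5/2}$. We have
\[
\mu_ng'(\rho_n)-B[\rho_n]\to h:=\mu g'(\rho)-B[\rho]\quad\text{in $L^2(Q)$},
\]
so $\rho=\cP(\rho_0,h)$ by \eqref{hilpert}. By \eqref{unif} and Lemma~\ref{linear}, $m:=1+2g(\rho)$ is admissible and $\mu_n\to S_m\mu_0$ in $C^0([0,T];L^{3/2}(\Omega))\cap L^{5/2}(Q)$. Thus the limit is a solution, and continuous dependence follows.

For existence, we apply this argument to the solutions obtained from Schauder's theorem in Section~3, with $\rho_{0,n}=\rho_0$ and nonnegative $\mu_{0,n}\in V$ converging to $\mu_0$ in $L^{3/2}(\Omega)$. Theorem~\ref{ThU} is proved.\qed

\section{Optimality of the exponents}

We now prove Theorem~\ref{ThS}. We use the two-sided bounds for the Neumann heat kernel $G$ of a bounded smooth domain (see \cite{Wang,GSC}):
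\begin{equation}\label{gauss}
c^{-1}t^{-3/2}e^{-c|x-y|^2/t}\le G(x,y,t)\le c\,t^{-3/2}e^{-|x-y|^2/(ct)}
\quad\text{for $x,y\in\Omega$, $0<t\le T$}.
\end{equation}

\step{Part (a): approximation}
Here the singularity of $\mu_0$ amplifies small values of $\rho$ near the origin, and $B$ spreads them over $\Omega$. For $\eps>0$, let
\[
Z_\eps(x,t):=\frac14\int_\eps^\infty s^{-4/5}z(x,t+s)\,ds,\qquad z(x,t):=t^{-6/5}e^{-|x|^2/(4t)}.
\]
Then $Z_\eps(x,0)=|x|^{-2}(1-e^{-|x|^2/(4\eps)})$ increases to $|x|^{-2}$ as $\eps\searrow0$. Let $t_0>0$ be small, to be fixed below, and put $t_{k+1}:=t_k^2$. Denote by $(\mu_n,\rho_n,\xi_n)$ the solution given by Theorem~\ref{ThU} for the data
\[
\mu_{0,n}:=AZ_{t_n}(\cdot,0)\in V,\qquad\rho_{0,n}:=t_n^5.
\]
By \eqref{emb2}, $\mu_n\in L^4(0,T;L^\infty(\Omega))$. Testing \eqref{P2} by the negative part of $\rho_n$ and using Gronwall's lemma, we get $\rho_n\ge0$. Consequently,
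\begin{equation}\label{growth}
\dt\rho_n=\Bigl(\bigl(\tfrac14\mu_n+2c_0\bigr)\rho_n+\int_\Omega\rho_n\Bigr)\mathbf 1_{\{\rho_n<1\}}\ge0.
\end{equation}
The coefficient $m_n=1+\rho_n^2/4$ thus satisfies $1\le m_n\le5/4$ and $0\le\dt m_n\le c(1+\mu_n)$. In particular, $m_n\dt\mu_n-\Delta\mu_n\le0$.

\step{Part (a): bounds for the chemical potential}
The constants in this step do not depend on $n$, $A$ or $t_0$. For $1\le m\le5/4$,
\[
m\,\dt z-\Delta z=\Bigl(\frac{3/2-6m/5}{t}+\frac{(m-1)|x|^2}{4t^2}\Bigr)z\ge0,
\]
whence $m_n\dt Z_\eps-\Delta Z_\eps\ge0$. From $z\le c(t+|x|^2)^{-6/5}$ we get $Z_\eps\le c(t+|x|^2)^{-1}$. Similarly, $|\nabla Z_\eps|\le c(t+|x|^2)^{-3/2}$. So there is a smooth function $\theta\ge0$ on $\overline\Omega$ with $\dn(Z_\eps+\theta)\ge0$ for all $\eps$. The function
\[
v:=\mu_n-A\bigl(Z_{t_n}+\theta+t\|\Delta\theta\|_\infty\bigr)
\]
satisfies $m_n\dt v-\Delta v\le0$, $\dn v\le0$ and $v(0)\le0$. We test by $v^+$ and apply Gronwall's lemma, using $\dt m_n\in L^1(0,T;L^\infty(\Omega))$. This gives $v\le0$, and hence
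\begin{equation}\label{upper}
\mu_n(x,t)\le\frac{cA}{t+|x|^2}.
\end{equation}

Next, put $w_n(t):=\int_0^t\mu_n$. Integrating the equation in time, we find
\[
\tfrac54\dt w_n-\Delta w_n\ge m_n\mu_n-\Delta w_n=m_n(0)\mu_{0,n}+\tfrac12\int_0^t\mu_n\dt m_n\ge\mu_{0,n}.
\]
By comparison,
\[
w_n(x,t)\ge\int_0^{4t/5}\!\!\int_\Omega G(x,y,s)\,\mu_{0,n}(y)\,dy\,ds.
\]
If $s\ge t_n$ and $|y|^2\le s$, then $\mu_{0,n}(y)\ge A/(6s)$. By \eqref{gauss}, the inner integral is therefore at least $A/(cs)$ whenever $\max\{t_n,|x|^2\}\le s\le t_0$, provided that the ball of radius $\sqrt{t_0}$ about $0$ lies in $\Omega$.

Let $k<n$, $t:=t_k$ and $t<|x|<2t$. Since $t_n\le t^2$, the last bound and \eqref{upper} give
\[
w_n(x,t/2)-w_n(x,t^2)\ge A\Bigl(\frac1c\ln\frac1{10t}-c\Bigr).
\]
We fix $t_0$ so small, and then take $A$ so large, that the right-hand side is at least $40\ln(1/t)$ for all $t\le t_0$.

\step{Part (a): conclusion}
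We claim that
\begin{equation}\label{lower}
\rho_n(\cdot,t_k)\ge t_k^5\quad\text{a.e. in $\Omega$, for $0\le k\le n$}.
\end{equation}
For $k=n$ this follows from \eqref{growth}. Assume it for $k+1$ and put $t:=t_k$, so that $\rho_n(\cdot,t^2)\ge t^{10}$. For $t<|x|<2t$, \eqref{growth} yields
\[
\rho_n(x,t/2)\ge\min\bigl\{1,\ t^{10}e^{(w_n(x,t/2)-w_n(x,t^2))/4}\bigr\}=1.
\]
Thus $\int_\Omega\rho_n\ge t^3$ on $[t/2,t]$. Using \eqref{growth} again, we obtain $\rho_n(\cdot,t)\ge t^4/2\ge t^5$, which proves \eqref{lower}.

By \eqref{upper}, $\mu_n$ and $\dt m_n$ are uniformly bounded away from $t=0$. Lemma~\ref{strong}, applied after a cutoff in time, bounds $\mu_n$ in $\cW(\tau,T)$ for every $\tau>0$. Hence a subsequence converges a.e. to some $\mu$. By \eqref{upper}, the convergence holds in $L^2(Q)$, and in $L^1(0,T)$ for a.e. $x$.

The functions $B[\rho_n]$ depend only on $t$ and are monotone and uniformly bounded. By Helly's theorem, we may assume that they converge in $L^1(0,T)$. Then \eqref{hilpert} and Gronwall's lemma show that $\rho_n(x,\cdot)$ converges uniformly for a.e. $x$. So $\rho_n\to\rho$ in $\cX$. Since $\dt\rho_n$ and $\xi_n$ are bounded in $L^2(Q)$, we obtain in the limit a solution $(\mu,\rho,\xi)$ with the data $(A|x|^{-2},0)$. By \eqref{lower}, $\rho\ne0$.

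By symmetry, $(\mu,-\rho,-\xi)$ is a second solution. A third one is $(S_1\mu_0,0,0)$, which obeys \eqref{upper} by the same comparison argument with $m=1$.\qed

\step{Part (b): a heat source near a Cantor set}
We construct a bounded coefficient $m\ge1$ with $\dt m\in L^p(Q)$, together with a nontrivial solution $\mu\ge0$ to $L_m\mu=0$, $\mu(0)=0$. We first solve a heat equation with sources and sinks, and then choose $m$ so that it reproduces them.

Let $K\ge1$ be a constant, depending only on $\Omega$ and $T$, to be fixed below. Choose an integer $N>K^3$ and then $\ell>0$ such that
\begin{equation}\label{param}
8N^2\ell\le1\quad\text{and}\quad N\ell^{5-2p}<1.
\end{equation}
This is possible because $p<5/2$. In this step, the constants depend only on $\Omega$ and $T$.

Fix a ball in $\Omega$ of radius $r_0\le\sqrt T$, called the ball of generation $0$, and put $r_k:=r_0\ell^k$. In each ball of generation $k-1$, with center $a$, we place $N$ balls of generation $k$. They have radius $r_k$ and centers $a+\frac{i}{2N}r_{k-1}(1,0,0)$, $1\le i\le N$. Any two centers of generation $k$ are at least $r_{k-1}/(2N)\ge4r_k$ apart. Let $E_k$ be the union of the $N^k$ balls of generation $k$. For $k\ge1$, set
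\[
I_k:=(2r_k^2,r_{k-1}^2),\qquad I_k^-:=(2r_k^2,3r_k^2),\qquad I_k^+:=(r_{k-1}^2/2,r_{k-1}^2).
\]
The intervals $I_k$ are pairwise disjoint, and $I_k^-$ precedes $I_k^+$ within $I_k$. Define
\[
P_k:=\Bigl(\frac K{N\ell^2}\Bigr)^k,\qquad f_k:=P_kr_k^{-2}\,\mathbf 1_{E_k\times I_k^+},\qquad f:=\sum_{k\ge1}f_k.
\]
Let $u_k$ solve the Neumann heat equation with source $f_k$ and zero initial value, and put $u:=\sum_ku_k$. We have
\[
\sum_k\|f_k\|_{L^1(0,T;L^{3/2}(\Omega))}\le c\,\ell^{-2}\sum_k(KN^{-1/3})^k<\infty.
\]
By Duhamel's formula and \eqref{crit} with $m=1$, it follows that
\begin{equation}\label{ureg}
u\in C^0([0,T];L^{3/2}(\Omega))\cap L^{5/2}(Q),\qquad u(0)=0.
\end{equation}
We claim that there are positive constants $C_1$ and $C_2$ such that, for every $k\ge1$,
\begin{align}
&u\le C_1P_k\quad\text{in $\Omega\times I_k^+$},\label{uup}\\
&u_{k+1}\ge C_2K\ell^{-1}P_k\quad\text{in $E_k\times I_k^-$},\qquad
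u_{k+1}\ge C_2K\ell^2P_k\quad\text{in $E_k\times I_k$}.\label{ulow}
\end{align}
Up to an absolute factor, the integral of $f_j$ over time and over one ball of generation $i\le j$ equals
\begin{equation}\label{mass}
\ell^{-2}P_i\,(K\ell)^{j-i}\,r_i^3.
\end{equation}
Let $x$ and $y$ lie in the same ball of generation $k$, and let $s\in I_{k+1}^+$. By \eqref{gauss}, $G(x,y,t-s)$ is at least $c^{-1}r_k^{-3}$ for $t\in I_k^-$, and at least $c^{-1}r_{k-1}^{-3}$ for $t\in I_k$. So \eqref{ulow} follows from \eqref{mass} with $i=k$ and $j=k+1$.

To prove \eqref{uup}, fix $x\in\Omega$ and $t\in I_k^+$. Put $\gamma(y):=e^{-|x-y|^2/(cr_{k-1}^2)}$ with $c$ large. The balls of generation $k-1$ are disjoint and have radius $r_{k-1}$, so the suprema of $\gamma$ over them have a bounded sum. For $j<k$ we have $u_j(x,t)=0$. For $j>k$ and $s\in I_j^+$, we have $G(x,y,t-s)\le cr_{k-1}^{-3}\gamma(y)$. Hence \eqref{mass} with $i=k-1$ gives
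\[
\sum_{j>k}u_j(x,t)\le cN\ell P_k\sum_{j>k}(K\ell)^{j-k}\le cP_k.
\]
Finally, integrating \eqref{gauss} in time, we get
\[
u_k(x,t)\le cP_kr_k^{-2}\int_{E_k}\frac{\gamma(y)}{|x-y|}\,dy.
\]
At most one ball of generation $k$ has its center at distance less than $r_{k-1}/(4N)$ from $x$. It contributes at most $cr_k^2$ to the integral. On the other balls, $|x-y|\ge r_{k-1}/(8N)$, and together they contribute at most $cN^2r_k^3/r_{k-1}\le cr_k^2$. This proves \eqref{uup}.

\step{Part (b): the choice of the sinks}
Let $\mathcal S$ be the set of sequences $\sigma=(\sigma_k)_{k\ge1}$ with $\sigma_k\in L^2(E_k)$ and $0\le\sigma_k\le1$. It is convex, and it is compact and metrizable in the product of the weak topologies. For $\sigma\in\mathcal S$, consider
\begin{equation}\label{sink}
\dt\mu-\Delta\mu+U\mu=f,\quad\dn\mu=0,\qquad
U:=\sum_k\sigma_k\,r_k^{-2}\,\mathbf 1_{E_k\times I_k^-}.
\end{equation}
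The functions $U$, $f$ and $u$ are bounded for $t\ge\eps>0$. The solutions with zero initial value and source $f\mathbf 1_{\{t>\eps\}}$ increase, as $\eps\searrow0$, to a solution $\mu$ with $0\le\mu\le u$. There is only one such solution, by $L^1$ contraction and \eqref{ureg}. By parabolic $L^q$ theory \cite{LSU}, $\mu$ is bounded in $W^{2,1}_q(\Omega\times(\eps,T))$, uniformly in $\sigma$, for all $q<\infty$ and $\eps>0$. Compactness and uniqueness then show that $\sigma\mapsto\mu$ is continuous from $\mathcal S$ to $C^0(\overline\Omega\times[\eps,T])$.

The function $u_{k+1}$ vanishes for $t\le r_k^2/2$, and the integral of $\|U(t)\|_\infty$ over $(r_k^2/2,r_{k-1}^2)$ is at most $1$. Thus, by comparison,
\begin{equation}\label{mulow}
\mu\ge e^{-1}u_{k+1}\quad\text{in $\Omega\times I_k$}.
\end{equation}
For $x\in E_k$, put
\[
\widetilde\sigma_k(x):=P_k\int_{I_k^+}\mu(x,t)\,dt\Big/\int_{I_k^-}\mu(x,t)^2\,dt.
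\]
By \eqref{uup}, \eqref{ulow} and \eqref{mulow}, we have $0\le\widetilde\sigma_k\le e^2C_1/(2C_2^2K^2)$. We fix $K$ so that this bound is at most $1$. Then $\sigma\mapsto\widetilde\sigma$ maps $\mathcal S$ continuously into itself, and Tikhonov's theorem provides a fixed point. The corresponding $\mu$ satisfies
\begin{equation}\label{balance}
\int_{I_k}\bigl(U\mu^2-f\mu\bigr)\,dt=0\quad\text{a.e. in $E_k$, for every $k\ge1$}.
\end{equation}

\step{Part (b): the coefficient}
From now on, constants may depend on $K$, $N$, $\ell$ and $p$, but not on $k$. We define
\[
m(x,t):=1+\frac2{\mu(x,t)^2}\int_{2r_k^2}^t\bigl(U\mu^2-f\mu\bigr)(x,s)\,ds\quad\text{in $E_k\times I_k$},
\]
and $m:=1$ outside these sets. The integral increases on $I_k^-$, then stays constant, and returns to zero on $I_k^+$ by \eqref{balance}. By \eqref{uup}, it lies between $0$ and $cP_k^2$. Moreover, $\mu\ge P_k/c$ in $E_k\times I_k$ by \eqref{ulow} and \eqref{mulow}. Hence $1\le m\le\overline m$ for some constant $\overline m$.

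Almost every $x$ belongs to only finitely many $E_k$. So $m(x,\cdot)$ is absolutely continuous and $m(x,0)=1$ for a.e. $x$. In $E_k\times I_k$,
\begin{equation}\label{mt}
\tfrac12\mu\,\dt m+(m-1)\dt\mu=U\mu-f=\Delta\mu-\dt\mu.
\end{equation}
Outside these sets, $U=f=0$. Therefore $L_m\mu=0$ a.e. in $Q$.

It remains to estimate $\dt m$. By \eqref{uup} for $k+1$ and the maximum principle, $\mu\le u\le cP_k$ in $\Omega\times(r_k^2,r_{k-1}^2)$. Hence $|\dt\mu-\Delta\mu|\le cP_kr_k^{-2}$ there. Let $D$ be a ball of generation $k$. The concentric ball of radius $2r_k$ lies in $\Omega$, so the rescaled interior $L^p$ estimate for the heat equation gives
\[
\int_{D\times I_k}|\dt\mu|^p\le cP_k^p\,r_k^{5-2p}.
\]
By \eqref{mt}, $|\dt m|\le c(r_k^{-2}+|\dt\mu|/P_k)$ in $D\times I_k$. Summing over all balls and using \eqref{param}, we obtain
\[
\int_Q|\dt m|^p\le c\sum_kN^kr_k^{5-2p}<\infty.
\]

\step{Part (b): conclusion}
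Since $0\le\mu\le u$, the properties \eqref{ureg} hold for $\mu$ as well. Integrating $\phi L_m\mu=0$ by parts over $\Omega\times(\eps,T)$ and letting $\eps\searrow0$, we obtain the identity in \eqref{P1} with $\mu_0=0$. Now set
\[
g(r):=\frac{\overline m}4(1+r),\qquad\rho:=-1+\frac{2(m-1)}{\overline m},\qquad
b:=\frac{\overline m}4\,\mu-\dt\rho-\pi(\rho).
\]
Then $1+2g(\rho)=m$, $-1\le\rho\le1$, $\rho(0)=-1$ and $b\in L^p(Q)$. Thus $(\mu,\rho,0)$ is a solution for $B\equiv b$, and $\mu\ne0$ by \eqref{mulow}. A second solution is obtained by taking the chemical potential equal to zero and solving \eqref{P2} by Lemma~\ref{ode}(ii).\qed

\end{document}
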